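\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,array,longtable}
\usepackage[margin=1.1in]{geometry}

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{subsection}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\title[Classes of central symmetries]{On hyperbolic lattices of the rank three with at most two classes of central symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a main hyperbolic lattice of rank $3$ with square-free determinant $d$, and let $h$ be the number of classes of central symmetries of the fundamental polygon of its reflection group. We prove that $h\ge 3$ if $d>100000$. This proves Nikulin's conjecture that his lists of $206$ lattices with $h\le1$ and of $259$ lattices with $h=2$ are complete. It removes the assumption of reflectivity from the key theorem of his classification of hyperbolic root systems of rank three.

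No hypothesis about zeros of $L$-functions is used.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be an integral lattice of signature $(1,2)$ with square-free determinant $d$. It is called \emph{main} if it is even or $d$ is odd. A main lattice is determined by $d$ and by numbers $\eta_p\in\{0,1\}$ which describe its discriminant form at the odd primes $p\mid d$; see \cite[Sect.~2.2]{N1}. Let $\M$ be a fundamental polygon of the reflection group of $S$, and let $A(\M)$ be its stabilizer in $O^+(S)$. We denote by $h(S)$ the number of conjugacy classes of elements of $A(\M)$ which act on the hyperbolic plane as central symmetries.

In \cite{N1,N2,N3}, Nikulin classified the reflective lattices among these, and hence the maximal hyperbolic root systems of rank three of restricted arithmetic type with a generalized lattice Weyl vector. A reflective lattice has $h\le1$ if its type is elliptic or parabolic, and $h\in\{0,2\}$ if its type is hyperbolic. Nikulin found a formula for $h(S)$ and evaluated it for $d\le100000$. In this range there are $206$ main lattices with $h\le1$ \cite[Table~3]{N1} and $259$ with $h=2$ \cite[Table~6]{N3}.

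The key result of \cite{N2} is Theorem 5.1.1: an elliptically or parabolically \emph{reflective} main lattice occurs in Table 3, whatever its determinant. Its proof uses narrow places of $\M$ and a large computer enumeration. Nikulin conjectured that the inequality $h\le1$ alone is enough \cite[Conjecture~3.2.3]{N2}, and more generally that Tables 3 and 6 contain all main lattices with $h\le2$ \cite[Sect.~7]{N3}. Later Allcock \cite{A} classified all elliptically reflective lattices of rank three. The geometric methods of these papers need reflectivity, and they do not bound $d$ in terms of $h$. We prove the full conjecture.

\begin{mainthm}\label{main}
Let $S$ be a main hyperbolic lattice of rank $3$ with square-free determinant $d>100000$. Then $h(S)\ge3$. Hence Table 3 of \cite{N1} is the complete list of main lattices with $h\le1$, and Table 6 of \cite{N3} is the complete list of main lattices with $h=2$.
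\end{mainthm}

\begin{mainthm}\label{all}
Let $S$ be any hyperbolic lattice of rank $3$ with square-free determinant, main or not. If $h(S)\le2$, then $\det S\le 29526$. This bound is attained.
\end{mainthm}

Theorem \ref{main} contains \cite[Theorem~5.1.1]{N2} and its analogue for hyperbolic type in \cite{N3}. Its proof makes no use of narrow places.

Nikulin's formula is a sum of terms attached to the fields $\Q(\sqrt{-nd})$, for certain divisors $n$ of $2d$. Siegel's theorem, applied to one term, shows that $h(S)\to\infty$, but gives no bound. We show instead that quadratic reciprocity forces several terms to be present, and that they cannot all be small. Since several fields are involved, the one possible exception in the Siegel--Tatuzawa theorem does no harm; Voight \cite{V} used two discriminants in this way for another problem. We rely on the published computations of class groups by Watkins \cite{Wa} and by Elsenhans, Kl\"uners and Nicolae \cite{EKN}. We do not use the recent preprints which exclude Landau--Siegel zeros (see \cite{O,K}).

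In Sect.~1 we collect the facts about class groups, rewrite the formula for $h(S)$, and study the divisors which occur in it. We treat even $d$ in Sect.~2 and odd $d$ in Sect.~3. In Sect.~4 we deduce the two theorems. The Appendix contains the table of discriminants used in the proofs.

\section{Central symmetries and class groups of imaginary quadratic fields}

\subsection{Some known results about class groups}

Let $D<0$ be the discriminant of a quadratic field, $t$ the number of its prime divisors, and $\Cl(D)$ the class group. Let $G(D)$ be the subgroup of squares, that is, the principal genus. We put
\[
g=g(D)=\#G(D),\qquad e=e(D)=\#\{x\in G(D)\mid x^2=1\}.
\]
Then $\#\Cl(D)=2^{t-1}g$. The number $e$ is a power of $2$ dividing $g$, and $g-e$ is even. We have $g=e$ if and only if the exponent of $\Cl(D)$ divides $4$.

\begin{theorem}[{\cite[Table~4]{Wa}}]\label{wat}
We have
\[
|D|\le\begin{cases}
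164803&\text{if }\#\Cl(D)\le24\text{ or }\#\Cl(D)=32,\\
335203&\text{if }\#\Cl(D)=48,\\
693067&\text{if }\#\Cl(D)\le48\text{ or }\#\Cl(D)=64,\\
2383747&\text{if }\#\Cl(D)\le100.
\end{cases}
\]
\end{theorem}

Put $\varepsilon=1/\log 10^6$. By Chen's form of the Siegel--Tatuzawa theorem (\cite{C}; see \cite[Lemma~5]{EKN}), all $D$ with $|D|\ge10^6$, except at most one, satisfy
\begin{equation}\label{chen}
L(1,\chi_D)\ge\min\left(\frac1{7.732\log|D|},\ \frac{1.5\cdot10^6\,\varepsilon}{|D|^{\varepsilon}}\right).
\end{equation}

\begin{theorem}[{\cite[Theorems 1, 2 and Sect.~5]{EKN}}]\label{ekn}
\textup{(a)} Suppose that $|D|\le3.1\cdot10^{20}$ and that $\Cl(D)$ has exponent at most $8$. Then $|D|\le430950520$. If moreover $8\mid D$ and $|D|\ge10^7$, then $D=-430950520$.

\textup{(b)} Exactly $9+56+203=268$ fields with $|D|\le3.1\cdot10^{20}$ have a class group of exponent $1$, $2$ or $4$.

\textup{(c)} If the exponent of $\Cl(D)$ divides $8$ and $|D|>430950520$, then \eqref{chen} fails for $D$.
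\end{theorem}

The $268$ discriminants of (b) are listed in the Appendix. We denote by $E_1$, $E_4$, $E_8$ the sets of odd $m$ for which $-m$, $-4m$, $-8m$ respectively is one of them, and we put $E=E_1\cup E_4\cup E_8$.

\begin{lemma}\label{small}
\textup{(a)} If $g-e=2$, then $G(D)$ is cyclic of order $3$ or $4$, and the exponent of $\Cl(D)$ divides $6$ or $8$ respectively. If $g-e=4$, then either the exponent divides $8$, or $g\in\{5,6\}$ and the exponent is at most $12$.

\textup{(b)} At most one $D$ with $|D|\ge10^{19}$ has $g-e\le4$.
\end{lemma}

\begin{proof}
(a) Since $e\mid g$, the pair $(g,e)$ is one of $(3,1)$, $(4,2)$, $(5,1)$, $(6,2)$, $(8,4)$. The exponent of $G(D)$ is then $3,4,5,6,4$ respectively, and the exponent of $\Cl(D)$ divides twice this number.

(b) It is enough to show that \eqref{chen} fails for any such $D$. By (a) and Theorem \ref{ekn}(c), we may assume $g\le6$. We have $2^t\le5|D|^{1/4}$, because $\prod_{p<16}2p^{-1/4}<5$. Hence $L(1,\chi_D)=\pi2^{t-1}g/\sqrt{|D|}<48|D|^{-1/4}$. For $|D|\ge10^{19}$ this is less than both numbers on the right of \eqref{chen}.
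\end{proof}

The first part of the next lemma is classical; see \cite[Lemma~5]{We}.

\begin{lemma}\label{split}
\textup{(a)} If a prime $\ell$ splits in $\Q(\sqrt D)$ and $\Cl(D)$ has exponent $c$, then $4\ell^c\ge|D|$.

\textup{(b)} If $g-e=2$ and two primes $\ell<\ell'$ split, then $4\ell'^{\,4}\ge|D|$. For $g=3$ we even have $4(\ell\ell')^2\ge|D|$.
\end{lemma}

\begin{proof}
A principal ideal which differs from its conjugate has a generator $(x+y\sqrt D)/2$ with $y\ne0$, so its norm is at least $|D|/4$. This gives (a). For (b), let $u,v\in G(D)$ be the classes of the squares of prime ideals over $\ell$, $\ell'$. If $g=3$, one of $u$, $v$, $uv$, $uv^{-1}$ is trivial. If $g=4$, one of $u^2$, $v^2$, $uv$, $uv^{-1}$ is trivial. Now apply the same estimate.
\end{proof}

\subsection{The formula for the number $h$}

Let $S$ be the main lattice with invariants $(d,\eta)$. We denote by $N$ the odd part of $d$, and by $k$ the number of prime divisors of $N$. A positive or negative divisor $c$ of $2N$ is called \emph{good} if
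\[
\leg{c/p}{p}=(-1)^{\eta_p}\quad\text{for all odd primes }p\mid c.
\]
For positive $c$ this is the condition \cite[(3.2.7)]{N2}. Below, divisors of $N$ are always positive. For $m\mid N$ we put
\[
\sigma(m)=\sum_{p\mid m}(1-p+4\eta_p)\bmod 8,\qquad \omega(m)=(m^2-1)/8\bmod 2.
\]
Note that $\sigma(m)\equiv1-m\pmod4$.

For $m>1$ we count unordered factorizations $m=ab$, including $m=1\cdot m$, of two kinds. Let $r(m)$ be the number of those for which $-2a$ and $-2b$ are good. Let $\nu(m)$ be the number of those for which each factor is a quadratic residue modulo every prime of the other. The latter conditions form a homogeneous linear system over $\Z/2$ for the indicator vector of the primes of $a$, as in R\'edei's theory \cite{R}. The former conditions give the same system with a right hand side. Therefore $\nu(m)$ is a power of $2$, and $r(m)$ is $0$ or $\nu(m)$. By \cite[(3.1.16), (3.1.24)]{N2}, the factorizations counted by $\nu(m)$ give different ambiguous classes in the principal genus of $\Q(\sqrt{-m})$. Thus, for this field,
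\begin{equation}\label{rnu}
r(m)\in\{0,\nu(m)\},\qquad \nu(m)\mid e,\qquad e\mid g .
\end{equation}

The following is a restatement of what we need from \cite[Theorem~3.2.1]{N2}.

\begin{proposition}\label{formula}
We have $h(S)=\sum_n h_n$, where the $h_n$ are non-negative integers and $n$ runs over certain positive good divisors of $2N$, which we call \emph{admissible}. Put $m=N/\gcd(n,N)$. Let $D_n$ be the discriminant of $\Q(\sqrt{-nd})$, and let $g=g(D_n)$, $e=e(D_n)$.

\textup{(a)} Let $d$ be even. Then $\sigma(N)\equiv0$ or $6\pmod 8$. A good $n>0$ is admissible if and only if it is even. Its field is $\Q(\sqrt{-m})$, and
\[
h_n=\begin{cases}0&\text{if }m=1\text{ or }3,\\
2g-r(m)&\text{if }m\equiv3\pmod 8,\ m>3,\\
g-r(m)&\text{otherwise.}\end{cases}
\]
In particular, $h_n\ge g-e$.

\textup{(b)} Let $d$ be odd. A good $n>0$ is admissible unless $n$ is odd, $m\equiv7\pmod 8$ and $\sigma(m)\equiv2\pmod8$. For admissible $n$ we have $h_n\ge(g-e)/2$. If $n$ is even, then $D_n=-8m$, and $h_n=g/2$ unless $m=ab$ with $-a$ and $-2b$ good.
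\end{proposition}

\begin{proof}
All formula numbers in this proof refer to \cite{N2}. We let $h_n$ be the sum of the terms with the given $n$ in (3.2.12) or (3.2.17). By (3.1.11), each number $hnr$ there is half the number of non-ambiguous proper classes in a genus of binary forms. A genus of discriminant $D_n$ has $g$ classes, and $0$ or $e$ of them are ambiguous. If $D_n=-m$, the discriminant $-4m$ may also occur. By (3.1.4) and (3.1.6), its genera have $3g$ classes if $m\equiv3\pmod8$ and $m>3$, and $g$ classes otherwise. By (3.1.16) and (3.1.20), again $0$ or $e$ of them are ambiguous.

Let $d$ be even. The condition on $\sigma(N)$ is (3.2.5). The first two sums of (3.2.17) both run over $m\equiv3\pmod4$, with discriminants $-m$ and $-4m$. By (3.1.14) and (3.1.18), each of the two genera has $r(m)$ ambiguous classes. The third sum runs over $m\equiv1\pmod4$, $m>1$. Its term is $2\,hnr+hr_{II}=g-hr_I$, and $hr_I=r(m)$ by (3.1.22).

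Let $d$ be odd. An odd good $n$ gives a term of discriminant $-m$ if $\sigma(m)\equiv6$, and a term of discriminant $-4m$ if $\sigma(m)+4\omega(m)\not\equiv2\pmod 8$. Both conditions fail exactly when $m\equiv7$ and $\sigma(m)\equiv2\pmod 8$. An even good $n$ always gives one term, of discriminant $-8m$. Its ambiguous classes are described by (3.1.26).
\end{proof}

The number $n=2$ is always admissible, and different $n$ give different fields.

\begin{lemma}\label{range}
Suppose that $h(S)\le2$. Let $n$ be admissible, and assume that $n\ne2$ or $N<10^{19}$.

\textup{(a)} If $g(D_n)=e(D_n)$, in particular if $h_n=0$, then $D_n$ is listed in the Appendix.

\textup{(b)} Let $N\ge10^{19}$. Then $|D_n|<10^{19}$. If also $m\ge\sqrt N$, then $g(D_n)\in\{5,6\}$, $d$ is odd and $h_n=2$.
\end{lemma}

\begin{proof}
Every admissible divisor has $g-e\le4$. If $N<10^{19}$, then $|D_n|\le8N<3.1\cdot10^{20}$. If $N\ge10^{19}$, then $|D_2|\ge10^{19}$, and so $|D_n|<10^{19}$ by Lemma \ref{small}(b). In both cases Theorem \ref{ekn}(b) gives (a). If $N\ge10^{19}$ and $m\ge\sqrt N$, then $|D_n|>3\cdot10^9$, so the exponent of $\Cl(D_n)$ exceeds $8$ by Theorem \ref{ekn}(a). Hence $g\in\{5,6\}$ and $g-e=4$. The rest follows from Proposition \ref{formula}.
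\end{proof}

\subsection{Good divisors of the determinant}

\begin{lemma}\label{sigma}
Let $m\mid N$ and $i\in\{0,1\}$. If $\pm2^im$ is good, then $\sigma(m)\equiv\pm(1-m)+4i\,\omega(m)\pmod8$. In particular, $\sigma(m)\equiv0$ if $m\equiv1\pmod4$ and $2m$ or $-2m$ is good, and $\sigma(m)\equiv6$ if $m\equiv3\pmod4$ and $-2m$ is good.
\end{lemma}

\begin{proof}
Let $m$ have $s$ prime divisors congruent to $3$ modulo $4$. If $m$ is good, then $\sum_{p\mid m}\eta_p\equiv\binom s2\pmod2$ by quadratic reciprocity. Expanding $m=\prod(1+(p-1))$, we get $m\equiv1+\sum(p-1)+4\binom s2\pmod8$. Hence $\sigma(m)\equiv1-m$. A factor $-1$ in the good divisor changes this by $4s\equiv2(m-1)$, and a factor $2$ changes it by $4\omega(m)$.
\end{proof}

We call a divisor $n$ of $N$ \emph{active} if $2n$ is good. Then $2n$ is admissible, for either parity of $d$. We call $m\mid N$ \emph{idle} if it has no active divisor greater than $1$.

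\begin{lemma}\label{idle}
\textup{(a)} If two primes are not active and each is a non-residue modulo the other, then their product is active.

\textup{(b)} A divisor of $N$ which is not idle has an active divisor which is a prime, a product of two primes, or a \emph{cyclic triple}. By this we mean a product of three primes $p_1,p_2,p_3\equiv3\pmod4$ with $\leg{p_1}{p_2}=\leg{p_2}{p_3}=\leg{p_3}{p_1}$.

\textup{(c)} Let $m>1$ be idle, with $j$ prime divisors of which $s$ are congruent to $3$ modulo $4$. If $a\mid m$ and $-2a$ is good, then $a$ is $1$ or a prime congruent to $3$ modulo $4$. Moreover, $\nu(m)\ge2^{j-\lfloor s/2\rfloor-1}$.
\end{lemma}

\begin{proof}
Suppose that no prime divisor of $m$ is active. Draw an arrow $p\to q$ between primes of $m$ when $\leg qp=-1$. Then $n\mid m$ is active if and only if every prime of $n$ sends an odd number of arrows to the other primes of $n$. So cycles of length $2$ and cyclic triples are active. This proves (a).

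Suppose that there are no such cycles either. By quadratic reciprocity, the primes congruent to $1$ modulo $4$ meet no arrows, and any two of the other primes are joined by exactly one arrow. As there are no cyclic triples, we can number these other primes $q_1,\dots,q_s$ so that $q_i\to q_l$ exactly when $i>l$. Every divisor $n>1$ of $m$ now has a prime which sends no arrow inside $n$. So $m$ is idle, which proves (b). We also see that every idle $m$ has this form.

Let $m$ be idle and $a\mid m$. Then $-2a$ is good if and only if $\leg{-a/p}{p}=-1$ for all $p\mid a$. This fails at any $p\equiv1\pmod4$. If $a$ contains two or more of the $q_i$, it fails at the second of them. Finally, split $m$ into $j-\lfloor s/2\rfloor$ blocks: the products $q_1q_2$, $q_3q_4,\dots$, the prime $q_s$ if $s$ is odd, and the single primes congruent to $1$ modulo $4$. Each block is a residue modulo every prime of the other blocks. So every distribution of the blocks between two factors is counted by $\nu(m)$.
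\end{proof}

The next lemma uses Legendre's factorization of the Pell equation.

\begin{lemma}\label{pell}
Let $c\mid N$, $c\equiv1\pmod4$, and suppose that $2c$ or $-2c$ is good. If $c$ has a prime divisor congruent to $3$ modulo $4$, then it has an active divisor congruent to $3$ modulo $4$.
\end{lemma}

\begin{proof}
Take the least solution of $x^2-cy^2=1$ in positive integers. Then $x$ is odd, and $(x+1)/2=c_1u^2$, $(x-1)/2=c_2v^2$ with $c=c_1c_2$. Thus $c_1u^2-c_2v^2=1$. We have $c_1>1$ by minimality, and $c_2>1$ because $-1$ is not a square modulo $c$. Also $c_1$ is a square modulo $c_2$, and $-c_2$ is a square modulo $c_1$.

It follows that $-2c_1$ and $2c_2$ are good if $2c$ is good, and that $2c_1$ and $-2c_2$ are good if $-2c$ is good. If $c_1\equiv c_2\equiv3\pmod4$, we are done. Otherwise one of $c_1$, $c_2$ satisfies the assumptions of the lemma, and we use induction.
\end{proof}

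\section{Main lattices with even determinant}

In this section we assume that $d=2N$, $N>50000$ and $h(S)\le2$, and we obtain a contradiction. If $N/m$ is active, we write $h[m]$ for $h_{2N/m}$.

\subsection{The term $n=2$}

Suppose that $N\equiv m\equiv1\pmod4$ and that $N/m$ is active. Then $\sigma(N)\equiv0$ by Proposition \ref{formula}(a), and $\sigma(N/m)\equiv0$ by Lemma \ref{sigma}. So $\sigma(m)\equiv0\pmod 8$. Since $6+6\not\equiv0\pmod8$, the same lemma gives
\begin{equation}\label{one}
m=ab\text{ with $-2a$, $-2b$ good}\quad\Longrightarrow\quad a\equiv b\equiv1\pmod4 .
\end{equation}

\begin{lemma}\label{top}
We have $N\equiv1\pmod4$, $g(-4N)\in\{3,4\}$ and $h[N]=g(-4N)-r(N)=2$.
\end{lemma}

\begin{proof}
Write $g$, $e$ for the invariants of $D_2$, and $r=r(N)$. Since $g-e\le2$, the exponent of $\Cl(D_2)$ is at most $8$. By Lemma \ref{split}(a), the prime $2$ does not split, so $N\not\equiv7\pmod8$. If $N\equiv3\pmod8$, then $1\le g\le h[N]\le2$.

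\emph{Case $N<10^{19}$.} If $g\le2$, then $g=e$, and the Appendix gives $N\le40755$. So $N\equiv1\pmod4$. If $g>e$, then $2\le g-e\le g-r\le2$, and the lemma follows. If $g=e$, the Appendix gives $N=57057$ or $66045$, and $g=4$. Here $\nu(N)=2$, the non-trivial factorizations being $133\cdot429$ and $21\cdot3145$. So $r\le 2$, and the lemma follows again.

\emph{Case $N\ge10^{19}$.} By Theorem \ref{wat} we have $2^kg\ge\#\Cl(D_2)>100$. By Lemma \ref{range}(b), no $n$ with $1<n\le\sqrt N$ is active. Hence $N/n$ is idle for every active $n>1$.

Let $m$ be idle with $j\ge3$ prime divisors, and let $N/m$ be active. By Lemma \ref{idle}(c) and \eqref{rnu}, $r(m)=0$ and
\begin{equation}\label{idlebound}
h[m]\ge\nu(m)\ge2^{j-\lfloor s/2\rfloor-1}\ge2 .
\end{equation}
It follows that $j\le4$, and that $s=4$ if $j=4$.

If $N$ itself were idle, we would have $k\le4$ and $r\le1$. Then $g\le3$, contrary to $2^kg>100$. So $N=nm$, where $n$ is as in Lemma \ref{idle}(b) and $m$ is idle.

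Suppose that $h[N]=0$. Then $N\equiv1\pmod4$ and $r=g$. Take a factorization $N=ab$ counted by $r$, with $a<b$. The factor $a<\sqrt N$ is idle, and $a\equiv1\pmod4$ by \eqref{one}. So $a=1$ by Lemma \ref{idle}(c). Thus $g=r=1$ and $k\ge7$. Then $n$ is a cyclic triple and $j=s=4$. This gives $N\equiv3\pmod4$, a contradiction.

So $h[N]\ge1$. By \eqref{idlebound}, $m$ has at most two prime divisors. Hence $k\le5$ and $g\ge4$, so $N\equiv1\pmod4$. By \eqref{rnu}, $r<g$ implies $r\le g/2$. Since $g-r\le2$, we get $g=4$ and $r=2$.
\end{proof}

We have $\#\Cl(-4N)=2^kg$ and $4N>164803$, so $k\ge4$ by Theorem \ref{wat}. Since $r(N)\ge1$, we can fix a factorization
\begin{equation}\label{ab}
N=ab,\qquad -2a\text{ and }-2b\text{ good},\qquad a\equiv b\equiv1\pmod4 .
\end{equation}
All other terms of $h(S)$ vanish. The only elements of $E_1$ congruent to $7$ modulo $8$ are $7$, $15$, $39$, $55$. So Proposition \ref{formula}(a) and Lemma \ref{range}(a) show that for every active $n>1$ the number $m=N/n$ satisfies
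\begin{equation}\label{zero}
m\in\{1,3,7,15,39,55\},\qquad\text{or}\qquad m\in E_4\text{ and }r(m)=\nu(m)=g(-4m).
\end{equation}
Let $T$ be the set of primes $p\mid N$ with $p\equiv3\pmod4$. It has an even number of elements.

\subsection{The case when $T$ is empty}

The composite elements of $E_4$ with all prime divisors congruent to $1$ modulo $4$ are
\begin{equation}\label{eight}
5\cdot17,\quad5\cdot29,\quad5\cdot41,\quad5\cdot89,\quad5\cdot101,\quad13\cdot61,\quad5\cdot13\cdot29,\quad13\cdot17\cdot53
\end{equation}
and $65$, $265$, $697$, $1105$, $1513$, $7585$. The last six have $\nu=1,1,1,1,2,2$ and $g=2,2,2,2,4,4$ respectively, so they do not satisfy \eqref{zero}.

Join two primes of $N$ by an edge if they are non-residues modulo each other. If $-2c$ is good and a prime $w\mid c$ is joined to no other prime of $c$, then $w$ is active.

Suppose that $N/n=5\cdot13\cdot29$ for an active $n>1$. Since $r(N/n)>0$, the last remark shows that $29$ is active. But $N/29$ has at least three prime divisors, is divisible by $65$ and is prime to $29$, so it is not in \eqref{eight}. In the same way, using the prime $53$, we exclude $N/n=13\cdot17\cdot53$.

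So $N/n$ has at most two prime divisors for every active $n>1$. In particular no prime is active. By \eqref{ab}, the graph has no isolated vertex. By Lemma \ref{idle}(a), every edge gives an active divisor. Hence $k=4$, and the complement of every edge is one of the first six numbers in \eqref{eight}. Only one of these, $5\cdot17$, is itself an edge. So there are no two disjoint edges, and the graph is a star. Its three leaves are primes whose three pairwise products occur in \eqref{eight}. There are no such primes.

\subsection{The case when $T$ is not empty}

\begin{lemma}\label{contain}
If $n>1$ is active, then either all primes of $T$ divide $n$, or $N/n\in\{3,7,15,39,55\}$.
\end{lemma}

\begin{proof}
Suppose not. By \eqref{zero}, $m=N/n$ lies in $E_4$ and $r(m)>0$. Also some prime of $T$ divides $m$. By \eqref{one}, this prime divides some $c\mid m$ with $c\equiv1\pmod4$ and $-2c$ good. By Lemma \ref{pell}, $c$ has an active divisor $n'\equiv3\pmod4$. By \eqref{zero}, $N/n'\in\{3,7,15,39,55\}$.

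The number $N/n'$ is divisible by $n$, where $n>1$ and $n\equiv1\pmod4$. So $n\in\{5,13\}$, and $m=qn'$ with $q\in\{3,11\}$. It follows that $c=m$ and $m>50000/13$. Since $-2m$ and $2n'$ are both good, $\leg{-q}{p}=1$ for all $p\mid m/q$.

Now look at the elements of $E_4$ greater than $3846$. Those divisible by $3$ have a prime divisor $p\equiv2\pmod3$, and then $\leg{-3}{p}=-1$. Those divisible by $11$ are divisible by $7$, and $\leg{-11}{7}=-1$. This is a contradiction.
\end{proof}

\emph{Case $T=\{p,q\}$.} Let $W$ be the set of the other $k-2\ge2$ primes of $N$. By Lemma \ref{contain}, an active $n>1$ which is not divisible by $pq$ contains one of $p,q$ and all but at most one of the primes of $W$. So no prime is active, and $N/pq$ is idle. In \eqref{ab} we may assume $pq\mid b$. Then $a=1$ by Lemma \ref{idle}(c), so $-2N$ is good. As no prime is active, $\leg{-N/\ell}{\ell}=-1$ for all primes $\ell\mid N$. That is,
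\[
\leg{N/p}{p}=\leg{N/q}{q}=1,\qquad\leg{N/w}{w}=-1\quad(w\in W).
\]
By quadratic reciprocity, the product of these symbols is $-1$. So $\#W$ is odd, and $\#W\ge3$. Take $w\in W$. Since $N/pq$ is idle, the other primes of $W$ are residues modulo $w$. So one of $p,q$, say $p$, is a non-residue modulo $w$. By Lemma \ref{idle}(a), $pw$ is active. It omits $q$ and at least two primes of $W$, a contradiction.

\emph{Case $\#T\ge4$.} By Lemma \ref{contain}, an active $n>1$ contains all but at most one of the primes of $T$. So no prime and no product of two primes is active. By \eqref{ab} and Lemma \ref{idle}(c), $N$ is not idle. Hence it has an active cyclic triple $n$, and $\#T=4$.

If $N$ had a prime divisor $w\equiv1\pmod4$, then all other primes of $N$ would be residues modulo $w$, by Lemma \ref{idle}(a). By \eqref{ab}, $w$ would be active. So $k=4$, and $N=qn$ with $q\in\{3,7\}$.

A product of two primes of $N$ is idle. By \eqref{one} and Lemma \ref{idle}(c), the only factorization counted by $r(N)$ is therefore $1\cdot N$. Hence $g(-4N)=3$ and $\#\Cl(-4N)=48$. By Theorem \ref{wat}, $50000<N\le83800$. Since $-2N$ and $2n$ are good, $\leg pq=\leg{-q}p=1$ for all $p\mid n$.

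For $q=7$ these conditions leave only $n=11\cdot23\cdot43$, which is not cyclic. For $q=3$ they leave
\[
n=7\cdot19\cdot\{127,139,151,163,199\},\quad 7\cdot31\cdot\{79,103,127\},\quad 7\cdot43\cdot\{67,79\},\quad 19\cdot31\cdot43 .
\]
Five of these are cyclic triples. They give $N=50673$, $51429$, $60249$, $75981$, $82677$. For $N=51429$, $60249$, $75981$ the prime $5$ splits in $\Q(\sqrt{-N})$, and $5^6<N$. For $N=50673$ the primes $11$, $13$ split, and $143^2<N$. For $N=82677$ the primes $13$, $19$ split, and $247^2<N$. Each case contradicts Lemma \ref{split}. This finishes the case of even $d$.

\section{Main lattices with odd determinant}

In this section we assume that $d=N>100000$ is odd and $h(S)\le2$, and we again obtain a contradiction.

\subsection{Flexible primes}

We call a prime $p$ \emph{flexible} if $p\equiv\pm3\pmod8$. If such a prime divides $d$, then exactly one of $p$, $2p$ is good, because $\leg2p=-1$. We denote it by $n(p)$. By Proposition \ref{formula}(b) and Lemma \ref{range}(a),
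\begin{equation}\label{flex}
\text{if }d/p\not\equiv7\ (\mathrm{mod}\ 8),\text{ then $n(p)$ is admissible, and }h_{n(p)}\ge1\text{ unless }d/p\in E.
\end{equation}

Suppose that $d<10^{19}$. Since $d\notin E_8$, the discriminant $D_2=-8d$ has $g-e=2$ or $4$. So $g\in\{3,4,5,6,8\}$, and $g\in\{3,4\}$ if $h_2=1$. We have $\#\Cl(-8d)=2^kg$ and $8d>693067$. By Theorem \ref{wat} we get:
\begin{equation}\label{k}
\text{if }d<10^{19},\text{ then }h_2\ge1\text{ and }k\ge4;\text{ if also }h_2=1\text{ or }g(-8d)=4,\text{ then }k\ge5 .
\end{equation}

We also note from the Appendix that the elements of $E$ which exceed $33333$ and are prime to $3$ are
\begin{equation}\label{three}
43435,\qquad 57715,\qquad 82555.
\end{equation}
All three are congruent to $3$ modulo $8$.

\subsection{The case $d\not\equiv7\pmod8$}

Here $n=1$ is admissible and $|D_1|\ge d$. So $d<10^{19}$ by Lemma \ref{range}(b), and $h_2\ge1$.

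First let $d\in E$, that is, $d=105315$, $111435$ or $435435$. Then $d/3\equiv1\pmod8$ and $d/3\notin E$, so $h_{n(3)}\ge1$. For the last two values of $d$, \eqref{flex} gives a third non-zero term, because $111435/19=5865$ and $435435/11=39585$ are congruent to $1$ modulo $8$ and are not in $E$. For $d=105315$, the primes $11$ and $13$ split in $\Q(\sqrt{-2d})$, so $h_2\ge2$ by Lemma \ref{split}(b). In each case $h(S)\ge3$.

So $d\notin E$. Then $h_1=h_2=1$, all other terms vanish, and $k\ge5$. Both fields $\Q(\sqrt{-d})$ and $\Q(\sqrt{-2d})$ have $g-e=2$. A flexible prime which does not divide $d$ splits in exactly one of them. Since $4\cdot3^8<d$, Lemma \ref{split}(a) shows that $3\mid d$.

If $d/3\not\equiv7\pmod8$, then $d/3$ is one of the numbers \eqref{three}, by \eqref{flex}. Then $d/5=26061$, $34629$ or $49533$. These numbers are congruent to $5$ modulo $8$ and are not in $E$, contrary to \eqref{flex}. Hence $d\equiv5\pmod8$ and $D_1=-4d$.

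We claim that $d$ has no prime divisor $p\equiv5\pmod8$. For such $p$, the number $d/p$ lies in $E$, is congruent to $1$ modulo $8$, and has at least four prime divisors. So
\[
d/p\in\{1785,\ 2145,\ 3705,\ 4305,\ 49665,\ 57057\}.
\]
Choose $p=5$ if $5\mid d$. Then $5\nmid d/p$, so $d/p=57057=13\cdot4389$. Thus $13\mid d$ and $p\ne13$. Now $d/13=4389p$ must lie in the same set, and it does not. This proves the claim.

In particular, $5$ and $13$ do not divide $d$. By Lemma \ref{split}(b), at most one of $5$, $11$, $13$ splits in each of our two fields. Hence $11\mid d$, and $5$ and $13$ split in different fields.

Since $5^6<d$, the class group of the field where $5$ splits does not have exponent dividing $6$. So its exponent divides $8$, and $5^8=x^2+dy^2$ or $5^8=x^2+2dy^2$ with $y>0$. As $4d>5^8$, we have $y=1$, and then the second equation is impossible modulo $8$. Therefore $5$ splits in $\Q(\sqrt{-d})$, the prime $13$ does not, and
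\[
d=5^8-x^2 .
\]
Since $33\cdot7\cdot17\cdot19\cdot23>5^8$, we get $d=33u$, where $u$ is a product of three primes and $3030<u\le11837$. We have $u\equiv5\pmod 8$, and no prime of $u$ is congruent to $5$. So the three primes are congruent to $1$, $3$ and $7$ modulo $8$. This leaves
\[
u=7\cdot17\cdot\{43,59,67,83\},\qquad 17\cdot19\cdot\{23,31\},\qquad 7\cdot19\cdot\{41,73,89\}.
\]
The number $5^8-33u$ is a square only for $u=7\cdot19\cdot89$. Then $d=390621$ and $-d\equiv4^2\pmod{13}$. So $13$ splits in $\Q(\sqrt{-d})$, a contradiction.

\subsection{The case $d\equiv7\pmod8$ with flexible prime divisors}

The number $f$ of flexible primes dividing $d$ is now even. In this subsection we assume $f\ge2$, and we denote these primes by $p_1<p_2<\cdots$. We have $d/p_i\equiv-p_i\equiv\pm3\pmod8$, so \eqref{flex} applies to all of them.

We need two more facts from the Appendix. First, every element of $E$ with three or more flexible prime divisors is divisible by $3$ or $5$. Second, consider the $m\in E$ with $m\equiv\pm3\pmod8$ which have at least four prime divisors and are not divisible by $15$. Those with one flexible prime divisor are
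\begin{equation}\label{L1}
3\cdot7\cdot17\cdot31,\qquad3\cdot7\cdot17\cdot41,\qquad5\cdot7\cdot17\cdot73,\qquad5\cdot7\cdot17\cdot97 .
\end{equation}
The others have three flexible prime divisors. We group them by the two least of these:
\begin{equation}\label{L3}
\begin{aligned}
&(3,11):\ 3003,\ 6699,\ 8547,\ 9867,\ 57387;\qquad (3,13):\ 5187;\\
&(3,19):\ 11571,\ 14763;\qquad(5,11):\ 5005,\ 7315,\ 16555,\ 82555;\qquad(5,13):\ 13195 .
\end{aligned}
\end{equation}

Suppose that $d\ge10^{19}$. Since $p_1<\sqrt d$, Lemma \ref{range}(b) gives $h_{n(p_1)}=2$ and $g(D_{n(p_1)})\le6$. So $d/p_2\in E$. Then $p_2>\sqrt d$, so $f=2$. By \eqref{L1}, $d/p_2$ has at most four prime divisors, and hence so has $d/p_1$. Thus $\#\Cl(D_{n(p_1)})\le2^4\cdot6$, while $|D_{n(p_1)}|>3\cdot10^9$. This contradicts Theorem \ref{wat}.

So $d<10^{19}$. By \eqref{flex} and \eqref{k}, at most one of the numbers $d/p_i$ is not in $E$. If there is one, then $k\ge5$, and all terms other than $h_2$ and this $h_{n(p_i)}$ vanish.

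\emph{Case $f\ge4$.} If $d/p_1\in E$, then $d/p_1$ is divisible by $3$ or $5$, so $p_1=3$. Then $d/3\equiv5\pmod8$, contrary to \eqref{three}. Hence $d/p_1\notin E$, $k\ge5$, and both $d/p_2$ and $d/p_3$ lie in $E$.

The two least flexible primes of $m=d/p_2$ are $p_1$ and $p_3$. So $15\nmid m$, and $m$ occurs in \eqref{L3}. The conditions $p_1<p_2<p_3$, $p_2\equiv-m\pmod8$ and $p_2m>100000$ leave only
\[
d=5\cdot57387,\qquad13\cdot11571,\qquad13\cdot14763 .
\]
Then $d/p_3=26085$, $7917$, $10101$ respectively, and none of these is in $E$.

\emph{Case $f=2$.} Write $d=p_1p_2c$, where $c$ has at least two prime divisors and none of them is flexible. By the Appendix, the only such $c$ with $pc\in E$ for two or more flexible primes $p$ are
\[
119\ (p=3,5,53),\qquad161\ (p=3,5,11),\qquad217\ (p=3,5,19),\qquad329\ (p=3,5).
\]
So $d\le5\cdot53\cdot119<100000$ if both $d/p_1$ and $d/p_2$ are in $E$. Hence exactly one of them is in $E$. Since $k\ge5$, it occurs in \eqref{L1}.

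The primes $7$ and $17$ are non-residues modulo each other. By Lemma \ref{idle}(a), some $n\in\{7,17,119\}$ is active. Then $h_{2n}=0$, so $d/n\in E_8$. This number has two flexible prime divisors and is divisible by $93$, $123$, $365$ or $485$. But the only element of $E_8$ divisible by one of these is $651=3\cdot7\cdot31$. This is a contradiction.

\subsection{The case $d\equiv7\pmod8$ without flexible prime divisors}

Now all primes of $d$ are congruent to $\pm1$ modulo $8$, so an odd $c$ is good if and only if $2c$ is good.

The prime $2$ splits in $\Q(\sqrt{-d})$, and $d>4\cdot2^{12}$. By Lemmas \ref{small}(a) and \ref{split}(a), this field has $g-e>4$. So $n=1$ is not admissible, that is,
\begin{equation}\label{sig2}
\sigma(d)\equiv2\pmod8 .
\end{equation}
If $d=ab$ with $-a$ and $-b$ good, then $\sigma(d)\equiv a+b-2\equiv6\pmod 8$ by Lemma \ref{sigma}. So there is no such factorization. By Proposition \ref{formula}(b), $h_2=g/2$, where $g=g(-8d)$. Hence $g\in\{2,4\}$, and the exponent of $\Cl(-8d)$ divides $8$.

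\emph{Case $d<10^{19}$.} Then $g=4$, and $k\ge5$ by \eqref{k}. So $8d\ge8\cdot7\cdot17\cdot23\cdot31\cdot41>10^7$. By Theorem \ref{ekn}(a), $8d=430950520$. This is impossible, since $5\nmid d$.

\emph{Case $d\ge10^{19}$.} By Theorem \ref{wat}, $2^kg>100$. So $k\ge5$, and $h_2=2$ if $k=5$. Since $h_2\ge1$, Lemma \ref{range}(b) shows that no $n$ with $1<n\le\sqrt d$ is active. Hence $d/n$ is idle for every active $n>1$.

As $2$ is a residue modulo all primes of $d$, \cite[(3.1.28)]{N2} gives $e(-8m)=2\nu(m)$ for all divisors $m>1$ of $d$. If $d$ were idle, Lemma \ref{idle}(c) would give $g\ge2\nu(d)\ge8$. So $d=nm$, where $n$ is as in Lemma \ref{idle}(b), and $m$ is idle with $j\ge k-3\ge2$ prime divisors.

If $j\ge3$, then Lemma \ref{idle}(c) and Proposition \ref{formula}(b) give $h_{2n}=g(-8m)/2\ge\nu(m)\ge2$. So $h(S)\ge3$.

If $j=2$, then $k=5$, $n$ is a cyclic triple, and $h_{2n}=0$. By the same two statements, $m=ab$ with primes $a\equiv b\equiv7\pmod8$ for which $-a$ and $-b$ are good. Since $n\equiv7\pmod8$, Lemma \ref{sigma} gives
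\[
\sigma(d)\equiv(1-n)+(a-1)+(b-1)\equiv6\pmod8,
\]
contrary to \eqref{sig2}. This finishes the case of odd $d$.

\section{Classification of the lattices with $h\le2$: proofs}

\subsection{Proof of Theorem \ref{main}}

Sects.~2 and 3 show that $h(S)\ge3$ for $d>100000$. For $d\le100000$, the main lattices with $h\le1$ are those of Table 3, by \cite[Theorem~3.2.2]{N2}. Those with $h=2$ are those of Table 6; see \cite[Sect.~3.2]{N2} and \cite[Sect.~7]{N3}. \qed

\subsection{Proof of Theorem \ref{all}}

By \cite[Sect.~3.2]{N2}, the greatest determinant in Tables 3 and 6 is $29526$, and the greatest odd one is $4991$. This settles the case of main lattices and shows that the bound is attained.

Let $\widetilde S$ be non-main. By \cite[Sect.~2.2]{N1}, its maximal even sublattice is $S(2)$, where $S$ is main of odd determinant $d=\frac12\det\widetilde S$. Moreover, all odd overlattices of $S(2)$ of index $2$ are isomorphic. An isomorphism between two of them preserves $S(2)$. So $O^+(S)$ acts transitively on the set $X$ of these overlattices, and the stabilizer of $\widetilde S$ is $O^+(\widetilde S)$.

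The elements of $X$ correspond to the classes $v\in S/2S$ with $v^2\equiv2\pmod4$. Since the rank and the determinant of $S$ are odd, the classes with even square form a plane on which $v^2/2\bmod2$ is a non-degenerate quadratic form. Hence $\#X=1$ or $3$. So every involution in $O^+(S)$ has a fixed point in $X$, and is therefore conjugate to an element of $O^+(\widetilde S)$.

For either lattice, $h$ is the number of conjugacy classes in $O^+$ of central symmetries whose centre lies on no mirror \cite[Sect.~3.2]{N2}. Every mirror of $\widetilde S$ is a mirror of $S$. It follows that $h(\widetilde S)\ge h(S)$. Thus $h(\widetilde S)\le2$ implies $d\le4991$ by Theorem \ref{main}, and $\det\widetilde S\le9982$. \qed

\section{Appendix: Imaginary quadratic fields with class group of exponent dividing $4$}

The table lists the $268$ discriminants of Theorem \ref{ekn}(b), according to their odd part $m$, the number $j$ of prime divisors of $m$, and $g=g(D)$. These fields were determined in \cite{EKN}, and the $226$ with $g\le2$ earlier in \cite{V}. Each entry can be checked on its own by listing the reduced forms. The number of entries then shows that none is missing.

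{\small
\begin{longtable}{cc>{\raggedright\arraybackslash}p{0.82\textwidth}}
$j$&$g$&$m$\\ \hline
\endhead
\multicolumn{3}{l}{\textbf{The set $E_1$: $D=-m$ (120 fields)}}\\
1&1&3, 7, 11, 19, 43, 67, 163\\
2&1&15, 35, 51, 91, 115, 123, 187, 235, 267, 403, 427\\
2&2&39, 55, 155, 203, 219, 259, 291, 323, 355, 667, 723, 763, 955, 1003, 1027, 1227, 1243, 1387, 1411, 1507, 1555\\
3&1&195, 435, 483, 555, 595, 627, 715, 795, 1435\\
3&2&651, 915, 987, 1131, 1443, 1635, 1659, 1771, 1947, 2035, 2067, 2139, 2163, 2451, 2667, 2715, 2755, 3243, 3355, 3507, 4123, 4323, 5083, 5467, 6307\\
3&4&2379, 6123, 6355, 9595, 9955, 10803, 12595, 14155, 14547, 17427, 19947, 20155\\
4&1&1155, 1995, 3003, 3315\\
4&2&3795, 4515, 5115, 5187, 6195, 7035, 7315, 7395, 7755, 7995, 8547, 8715, 8835, 9867, 11067, 11715, 13195, 14763, 16555\\
4&4&43435, 44115, 57387, 57715, 82555\\
5&2&19635, 31395, 33915, 40755\\
5&4&105315, 111435\\
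6&4&435435\\ \hline
\multicolumn{3}{l}{\textbf{The set $E_4$: $D=-4m$ (81 fields)}}\\
$\le1$&1&1, 5, 13, 37\\
1&2&17, 73, 97, 193\\
2&1&21, 33, 57, 85, 93, 133, 177, 253\\
2&2&65, 69, 77, 141, 145, 205, 213, 217, 265, 301, 445, 505, 553, 697, 793\\
2&4&1513\\
3&1&105, 165, 273, 345, 357, 385\\
3&2&285, 429, 465, 561, 609, 645, 777, 805, 897, 957, 1005, 1045, 1065, 1105, 1113, 1185, 1353, 1605, 1645, 1653, 1677, 1705, 1885, 2013, 2233, 2737\\
3&4&5037, 7585, 11713\\
4&1&1365\\
4&2&1785, 2145, 3045, 3705, 4305, 4845, 5005\\
4&4&10605, 14637, 18285\\
5&4&49665, 57057, 66045\\ \hline
\multicolumn{3}{l}{\textbf{The set $E_8$: $D=-8m$ (67 fields)}}\\
$\le1$&1&1, 3, 5, 11, 29\\
1&2&7, 17, 23, 41, 71\\
2&1&15, 21, 35, 39, 51, 65, 95\\
2&2&33, 57, 69, 77, 119, 129, 141, 155, 161, 209, 219, 221, 249, 299, 329, 371\\
2&4&791, 959, 1271, 1751\\
3&1&105, 165, 231\\
3&2&195, 255, 285, 345, 399, 429, 435, 455, 555, 561, 645, 651, 935, 1001, 1085\\
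3&4&795, 2405, 2955, 3201, 4355\\
4&2&1155, 1365, 1785, 2415\\
4&4&6699, 11571\\
5&4&25935\\ \hline
\end{longtable}}

\begin{thebibliography}{EKN}

\bibitem[A]{A} D. Allcock, \emph{The reflective Lorentzian lattices of rank 3}, Mem. Amer. Math. Soc. \textbf{220} (2012), no.~1033; arXiv:1010.0486.

\bibitem[C]{C} Y.-G. Chen, \emph{On the Siegel--Tatuzawa--Hoffstein theorem}, Acta Arith. \textbf{130} (2007), 361--367.

\bibitem[EKN]{EKN} A.-S. Elsenhans, J. Kl\"uners and F. Nicolae, \emph{Imaginary quadratic number fields with class groups of small exponent}, Acta Arith. \textbf{193} (2020), 217--233; numbering as in arXiv:1803.02056.

\bibitem[K]{K} I. Kimura, \emph{Imaginary quadratic fields of class number at most 2000}, Preprint (2026), arXiv:2610.21511.

\bibitem[N1]{N1} V.V. Nikulin, \emph{On the classification of hyperbolic root systems of the rank three. Part I}, alg-geom/9711032. Parts I--III appeared together as Proc. Steklov Inst. Math. \textbf{230} (2000); we use the numbering of the preprints.

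\bibitem[N2]{N2} V.V. Nikulin, \emph{On the classification of hyperbolic root systems of the rank three. Part II}, alg-geom/9712033.

\bibitem[N3]{N3} V.V. Nikulin, \emph{On the classification of hyperbolic root systems of the rank three. Part III}, math/9905150.

\bibitem[O]{O} OpenAI, \emph{Uniform exclusion of Landau--Siegel zeros}, Preprint (2026), github.com/openai/math.

\bibitem[R]{R} L. R\'edei, \emph{Arithmetischer Beweis des Satzes \"uber die Anzahl der durch vier teilbaren Invarianten der absoluten Klassengruppe im quadratischen Zahlk\"orper}, J. Reine Angew. Math. \textbf{171} (1934), 55--60.

\bibitem[V]{V} J. Voight, \emph{Quadratic forms that represent almost the same primes}, Math. Comp. \textbf{76} (2007), 1589--1617; math/0410266.

\bibitem[Wa]{Wa} M. Watkins, \emph{Class numbers of imaginary quadratic fields}, Math. Comp. \textbf{73} (2004), 907--938.

\bibitem[We]{We} P.J. Weinberger, \emph{Exponents of the class groups of complex quadratic fields}, Acta Arith. \textbf{22} (1973), 117--124.

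\end{thebibliography}

\end{document}
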